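\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\I}{\mathrm{I}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\ts}{\widetilde{\mathrm{s}}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\GLB}{\mathrm{GLB}}
\newcommand{\lC}{\lambda_{\mathrm{C}}}
\newcommand{\VC}{V_{\mathrm{C}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lower eigenvalue bounds with optimal range]{Parameter-free lower eigenvalue bounds with optimal range and Rayleigh--Ritz accuracy}
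\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper designs a hybrid high-order eigensolver for the Laplacian in which the stabilization also enters the mass matrix. The method has no free parameter. Its guaranteed lower eigenvalue bound is at least as large as that of Tran (arXiv:2406.06244) for every mesh, every degree $k$, and every value of the parameter used there. On triangulations in dimension $n=2,3$, the discrete eigenvalues are lower bounds for all exact eigenvalues below $4(k+2)(k+n+2)/h_{\max}^2$, and this range is asymptotically optimal as $k\to\infty$. The error of the lower bound is controlled by the error of the conforming method on the same mesh, uniformly in $k$ and with no restriction on the mesh-size. Optimal adaptive convergence rates follow for every degree.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
The Rayleigh--Ritz method bounds the eigenvalues $\lambda(j)$ of the Laplacian from above. It needs no parameter, and it converges under refinement of the mesh as well as under an increase of the polynomial degree. The aim of this paper is a guaranteed lower eigenvalue bound (GLB) with the same features and provably the same accuracy.

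The postprocessed GLB of \cite{LO13,CG14,Liu15,Gal23} contain a correction of fixed order in the maximal mesh-size $h_{\max}$; see \cite{Liu26} for a counterpart for spectral Galerkin methods. The Lehmann--Goerisch method reaches high accuracy, but needs a separating lower bound for a higher eigenvalue as an input \cite{Vej18,LP25}. Discrete eigenvalues that are themselves GLB were obtained with a skeletal method in \cite{CZZ20}, with hybrid high-order (HHO) methods in \cite{CEP21,CGT24}, and with extra-stabilized lowest-order methods in \cite{CP23,CP24,CS26}. A~priori estimates on sufficiently fine meshes can be found in \cite{CEP21,CP23,CGT24}. Optimal adaptive rates are proved for the lowest order in \cite{CP24} and observed for higher orders in \cite{CGT24,Tran}.

The closest earlier work is that of Tran \cite{Tran}, who obtained explicit constants for all degrees $k$ on meshes with convex cells. The HHO eigenvalues $\widetilde\lambda_h(j)$ of that paper depend on a stabilization parameter $\sigma>0$, and \cite[Theorem 3.3]{Tran} states
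\begin{align}\label{ineq:Tran}
	\GLB_\sigma(j)\coloneqq\min\Big\{1,\frac{1}{c_0\sigma+h_{\max}^2\widetilde\lambda_h(j)/\pi^2}\Big\}\widetilde\lambda_h(j)\le\lambda(j),\qquad c_0\coloneqq\frac{2}{\pi^2}+\frac{2}{n\pi},
\end{align}
where $\GLB_\sigma(j)\coloneqq0$ if $\widetilde\lambda_h(j)=\infty$. This bound stays below $\pi^2/h_{\max}^2$, however large $k$ is. On a fixed mesh, it can therefore converge for only finitely many $j$.

We keep the unknowns of \cite{Tran} and change two things. First, the stabilization is added to the mass matrix with a local weight $\beta_K$, which removes the parameter. Second, on simplices, it is taken from an enriched gradient reconstruction. The weights are
\begin{align}\label{def:beta}
	\beta_K\coloneqq\begin{cases}\dfrac{h_K^2}{4(k+2)(k+n+2)}&\text{on simplicial cells},\\[2ex] h_K^2/\pi^2&\text{on other convex cells},\end{cases}\qquad \beta\coloneqq\max_K\beta_K.
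\end{align}
The resulting eigenvalues $\lambda_h(j)$ satisfy, on every mesh and for all $k$, $j$, and $\sigma$,
\begin{align}\label{ineq:main}
	\GLB_\sigma(j)\le\GLB(j)\coloneqq\min\{\lambda_h(j),1/\beta\}\le\lambda(j).
\end{align}
In particular, $\lambda_h(j)\le\lambda(j)$ in the whole range $\lambda(j)<1/\beta$.

Two further results hold on regular triangulations. Let $\lC(i)$ be the eigenvalues of the conforming method of degree $k+1$ on the same mesh, and let $J$ be the largest index with $\lambda(J)=\lambda(j)$. Then
\begin{align}\label{ineq:efficiency}
	\lambda(j)-\GLB(j)\le C\,(\lC(J)-\lambda(J))
\end{align}
for all mesh-sizes and all degrees, where $C$ depends only on the domain, on $j$, and on the shape regularity. Every convergence rate of the conforming method, under $h$-, $p$-, $hp$-, or adaptive refinement, is thus inherited by the GLB.

Finally, the cut-off $1/\beta$ in \eqref{ineq:main} cannot be removed, or even enlarged by a fixed factor $\theta>1$. On every triangulation and for all large $k$, any eigensolver with these unknowns that is exact on conforming piecewise polynomials overestimates some eigenvalue below $\theta/\beta$.

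The mechanism behind the last inequality in \eqref{ineq:main} comes from \cite{CZZ20}, in the form given in \cite{Tran}. Enriched gradient reconstructions appear in \cite{AEP18} and, for GLB, in \cite{CEP21,CGT24}, where a fixed multiple of a part of the reconstructed energy is subtracted from the stiffness matrix. Local weights tuned to embedding constants are used in \cite{CP23,CP24,CS26}. The value of $\beta_K$ on simplices is derived from the Legendre operator, whose use in polynomial approximation goes back at least to \cite{BS00}. For degrees up to two, the constant in question was enclosed numerically in \cite{Liu19}.

\subsection{Setting}
Throughout, $\Omega\subset\R^n$ with $n\in\{2,3\}$ is a bounded, connected, polyhedral Lipschitz domain and $V\coloneqq H^1_0(\Omega)$. The Dirichlet eigenpairs solve
\begin{align*}
	a(u,v)\coloneqq(\nabla u,\nabla v)_\Omega=\lambda(u,v)_\Omega\quad\text{for all }v\in V.
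\end{align*}
The eigenvalues $0<\lambda(1)\le\lambda(2)\le\dots$ are repeated according to multiplicity, and the eigenfunctions $u(1),u(2),\dots$ are orthonormal in $L^2(\Omega)$. All algebraic eigenvalue problems are assumed to be solved exactly.

\subsection{Outline}
Section~\ref{sec:method} defines the eigensolver and Section~\ref{sec:glb} proves \eqref{ineq:main}. Section~\ref{sec:accuracy} contains \eqref{ineq:efficiency}, an error estimate that is also uniform in $j$, and the adaptive rates. Section~\ref{sec:range} proves the optimality of the cut-off.

\subsection{Notation}
The $L^2$ scalar product and norm on a set $\omega$ are $(\bullet,\bullet)_\omega$ and $\|\bullet\|_\omega$. We write $\|\bullet\|\coloneqq\|\bullet\|_\Omega$ and $\|v\|_a\coloneqq\|\nabla v\|$. The volume of a cell and the area of a side are both denoted by $|\bullet|$, and $\nabla_\pw$ is the cellwise gradient.

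\section{HHO eigensolver}\label{sec:method}
This section recalls the discrete spaces of \cite{Tran} and defines the modified eigensolver.

\subsection{Polytopal mesh}
As in \cite[Section 2.1]{Tran}, the mesh $\Mcal$ partitions $\overline\Omega$ into finitely many closed convex polyhedra. The set $\Sigma$ partitions their boundaries into flat polyhedral sides, each of which belongs either to two cells or to one cell and $\partial\Omega$. A cell $K$ has the sides $\Sigma(K)$, the outer unit normal $\nu_K$, the barycentre $x_K$, and the diameter $h_K$. Set $h_{\max}\coloneqq\max_Kh_K$.

A cell $K$ is \emph{simplicial} if it is a simplex and $\Sigma(K)$ consists of its $n+1$ facets. In this case, $z_S$ is the vertex opposite to $S\in\Sigma(K)$ and $H_S\coloneqq n|K|/|S|$ is the corresponding height, so that
\begin{align}\label{eq:height}
	(x-z_S)\cdot\nu_K=H_S\ \text{ on }S,\qquad(x-z_S)\cdot\nu_K=0\ \text{ on the other facets}.
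\end{align}
A \emph{regular triangulation} is a mesh of simplicial cells without hanging nodes. Its shape regularity is an upper bound for the ratios of $h_K$ to the inradius of $K$.

\subsection{Finite element spaces}
For a cell or side $\omega$, let $P_m(\omega)$ be the polynomials of total degree at most $m$, with $L^2$ projection $\Pi^m_\omega$ and $P_{-1}(\omega)\coloneqq\{0\}$. The piecewise versions are $P_m(\Mcal)$, $P_m(\Sigma)$, $\Pi^m_\Mcal$, and $\Pi^m_\Sigma$. Let $O_m(\omega)$ be the $L^2$ orthogonal complement of $P_{m-1}(\omega)$ in $P_m(\omega)$. The component of $v\in L^2(K)$ in $O_m(K)$ is written $v^{(m)}$.

\subsection{Discretization}
Fix $k\ge0$ and abbreviate $p\coloneqq k+1$.

\medskip\noindent\emph{Discrete ansatz space.}
The space $V_h$ consists of the pairs $v_h=(v_\Mcal,v_\Sigma)\in P_p(\Mcal)\times P_k(\Sigma)$ with $v_\Sigma=0$ on $\partial\Omega$. Their restrictions to a cell and a side are $v_K$ and $v_S$. The interpolation of $v\in V$ is $\I_hv\coloneqq(\Pi^p_\Mcal v,\Pi^k_\Sigma v)$.

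\medskip\noindent\emph{Reconstructions.}
The potential $\Rcal_hv_h\in P_p(\Mcal)$ has the same cell means as $v_\Mcal$ and satisfies
\begin{align*}
	(\nabla\Rcal_hv_h,\nabla q)_K=-(v_K,\Delta q)_K+\sum_{S\in\Sigma(K)}(v_S,\nabla q\cdot\nu_K)_S\quad\text{for all }q\in P_p(K).
\end{align*}
On a simplicial cell, let
\begin{align*}
	Y(K)\coloneqq\{\tau\in P_{p+1}(K)^n:\tau\cdot\nu_K|_S\in P_k(S)\text{ for all }S\in\Sigma(K)\}
\end{align*}
and define the gradient $\Gcal_Kv_h\in Y(K)$ by
\begin{align}\label{def:gradient}
	(\Gcal_Kv_h,\tau)_K=-(v_K,\ddiv\tau)_K+\sum_{S\in\Sigma(K)}(v_S,\tau\cdot\nu_K)_S\quad\text{for all }\tau\in Y(K).
\end{align}
Since $\nabla P_p(K)\subset Y(K)$, the field $\nabla\Rcal_hv_h$ is the $L^2$ projection of $\Gcal_Kv_h$ onto $\nabla P_p(K)$.

\medskip\noindent\emph{Stabilization.}
Symmetric bilinear forms are specified through their quadratic forms. With $\ell(S,K)\coloneqq|S|h_K^2/|\mathrm{conv}\{x_K,S\}|$, the stabilization of \cite{Tran} is $\sigma\ts_K$, where
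\begin{align*}
	\ts_K(v_h,v_h)\coloneqq h_K^{-2}\|v_K-\Rcal_hv_h\|_K^2+\sum_{S\in\Sigma(K)}\ell(S,K)^{-1}\|\Pi_S^k(v_S-\Rcal_hv_h|_K)\|_S^2.
\end{align*}
We use instead
\begin{align}\label{def:s}
	\s_K(v_h,v_h)\coloneqq\begin{cases}\|\Gcal_Kv_h-\nabla\Rcal_hv_h\|_K^2&\text{if $K$ is simplicial},\\ c_0^{-1}\,\ts_K(v_h,v_h)&\text{otherwise}.\end{cases}
\end{align}

\medskip\noindent\emph{Discrete eigenvalue problem.}
Let $a_h(u_h,v_h)\coloneqq(\nabla_\pw\Rcal_hu_h,\nabla_\pw\Rcal_hv_h)_\Omega$ and $b_h(u_h,v_h)\coloneqq(u_\Mcal,v_\Mcal)_\Omega$. The discrete eigenpairs solve, for all $v_h\in V_h$,
\begin{align}\label{def:discrete-problem}
	a_h(u_h,v_h)+\sum_{K\in\Mcal}\s_K(u_h,v_h)=\lambda_h\Big(b_h(u_h,v_h)+\sum_{K\in\Mcal}\beta_K\s_K(u_h,v_h)\Big).
\end{align}
For comparison, the numbers $\widetilde\lambda_h(j)$ in \eqref{ineq:Tran} are the eigenvalues of $a_h+\sigma\sum_K\ts_K$ with respect to $b_h$.

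\begin{lemma}[coercivity]
	The bilinear forms on both sides of \eqref{def:discrete-problem} are positive definite.
\end{lemma}
\begin{proof}
	By the local Lemma~\ref{lem:comparison} below, $\s_K(v_h,v_h)=0$ implies $v_K=\Rcal_hv_h|_K$ and $v_S=\Pi^k_Sv_K$ for $S\in\Sigma(K)$. Suppose that this holds in all cells. If $b_h(v_h,v_h)=0$, then $v_h=0$. If $a_h(v_h,v_h)=0$, then each $v_K$ is a constant and equals $v_S$ on its sides, so the boundary condition forces $v_h=0$.
\end{proof}

Order the eigenvalues of \eqref{def:discrete-problem} increasingly and set $\lambda_h(j)\coloneqq\infty$ for $j>\dim V_h$. The same convention applies to all discrete eigenvalue problems below. For $t>0$, define
\begin{align*}
	Q_t(v_h)\coloneqq a_h(v_h,v_h)+\sum_{K\in\Mcal}(1-t\beta_K)\s_K(v_h,v_h)-t\|v_\Mcal\|^2.
\end{align*}
The min-max principle gives two criteria:
\begin{align}
	\lambda_h(j)<t&\quad\text{if $Q_t$ is negative definite on a subspace of dimension $j$},\label{crit:upper}\\
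	\lambda_h(j)\ge t&\quad\text{if $Q_t\ge0$ on a subspace of codimension at most $j-1$}.\label{crit:lower}
\end{align}

\section{Guaranteed lower eigenvalue bounds}\label{sec:glb}
This section proves \eqref{ineq:main}. No shape regularity is needed.

\subsection{Key properties}
Let $K$ be a simplex with vertices $z_0,\dots,z_n$ and barycentric coordinates $\varphi_0,\dots,\varphi_n$. Its Legendre operator is $Lq\coloneqq-\ddiv(A\nabla q)$ with
\begin{align}\label{def:A}
	A(x)\coloneqq\sum_{i=0}^n\varphi_i(x)(z_i-x)\otimes(z_i-x)=\sum_{i=0}^n\varphi_i(x)\,z_i\otimes z_i-x\otimes x.
\end{align}
The first expression shows $A\nu_K=0$ on $\partial K$. It also shows that $\xi\cdot A(x)\xi$ is the variance of a random variable with values $z_i\cdot\xi$ and probabilities $\varphi_i(x)$. These values lie in an interval of length at most $h_K|\xi|$, so $0\le A\le h_K^2/4$ in $K$. Hence, every polynomial $q$ and every $v\in H^1(K)$ satisfy
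\begin{align}\label{eq:L}
	(v,Lq)_K=(\nabla v,A\nabla q)_K,\qquad\|A\nabla q\|_K^2\le\tfrac14h_K^2(q,Lq)_K.
\end{align}
Part (a) of the next lemma is classical, cf.~\cite{BS00}.

\begin{lemma}[Legendre operator]\label{lem:Legendre}
	Let $K$ be a simplicial cell.
	\begin{enumerate}
		\item[(a)] $Lr=m(m+n)r$ for all $r\in O_m(K)$.
		\item[(b)] If $v\in L^2(K)$ and $g\in L^2(K)^n$ satisfy $(v,Lq)_K=(g,A\nabla q)_K$ for all $q\in P_M(K)$, then
		\begin{align*}
			\sum_{m=1}^Mm(m+n)\|v^{(m)}\|_K^2\le\tfrac14h_K^2\|g\|_K^2.
		\end{align*}
		\item[(c)] $\|v-\Pi_K^pv\|_K^2\le\beta_K\|\nabla v\|_K^2$ for all $v\in H^1(K)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For $q\in P_m(K)$, Euler's identity gives $x\cdot\nabla q-mq\in P_{m-1}(K)$. The second expression in \eqref{def:A} therefore implies
	\begin{align}\label{eq:leading}
		A\nabla q+m\,x\,q\in P_m(K)^n,
	\end{align}
	and so $Lq-m(m+n)q\in P_{m-1}(K)$. Since $L$ is symmetric and preserves each $P_m(K)$, it preserves $O_m(K)$. This proves (a).

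	Let $X$ be the sum in (b) and $q\coloneqq\Pi_K^Mv$. By (a), $X=(v,Lq)_K=(q,Lq)_K$. Thus $X=(g,A\nabla q)_K\le\frac12h_K\|g\|_KX^{1/2}$ by \eqref{eq:L}, which is (b).

	For (c), apply (b) with $g=\nabla v$, let $M\to\infty$, and retain the terms with $m\ge p+1=k+2$.
\end{proof}

For $v\in H^1(\Omega)$, let $\G_hv\in P_p(\Mcal)$ be the cellwise Galerkin projection. It has the same cell means as $v$ and attains the minimum in
\begin{align*}
	e_K(v)\coloneqq\min_{q\in P_p(K)}\|\nabla(v-q)\|_K,\qquad e(v)^2\coloneqq\sum_{K\in\Mcal}e_K(v)^2\le\|\nabla v\|^2.
\end{align*}
An integration by parts shows the well-known identity $\Rcal_h\I_h=\G_h$ in $V$. The following properties are local versions of the three conditions in \cite{Tran}.

\begin{lemma}[interpolation]
	Every $v\in V$ and $K\in\Mcal$ satisfy
	\begin{align}
		a_h(\I_hv,\I_hv)&=\|v\|_a^2-e(v)^2,\tag{A}\label{A}\\
		\s_K(\I_hv,\I_hv)&\le e_K(v)^2,\tag{B}\label{B}\\
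		\|v-\Pi^p_Kv\|_K^2&\le\beta_Ke_K(v)^2.\tag{C}\label{C}
	\end{align}
\end{lemma}
\begin{proof}
	Property \eqref{A} is the Pythagoras theorem. The function $w\coloneqq(v-\G_hv)|_K$ has mean zero and $w-\Pi_K^pw=v-\Pi_K^pv$.

	If $K$ is simplicial, then $\Gcal_K\I_hv$ is the $L^2$ projection of $\nabla v$ onto $Y(K)$ by \eqref{def:gradient}. Hence $\Gcal_K\I_hv-\nabla\G_hv$ is the projection of $\nabla w$, which gives \eqref{B}. Lemma~\ref{lem:Legendre}(c) for $w$ gives \eqref{C}.

	On the other cells, use the Poincar\'e inequality \cite{PW60,Beb03} and the trace inequality \cite[Lemma 3.1]{Tran} for functions with mean zero,
	\begin{align*}
		\|w\|_K^2\le\frac{h_K^2}{\pi^2}\|\nabla w\|_K^2,\qquad\sum_{S\in\Sigma(K)}\ell(S,K)^{-1}\|w\|_S^2\le\Big(\frac1{\pi^2}+\frac2{n\pi}\Big)\|\nabla w\|_K^2.
	\end{align*}
	They imply \eqref{C} and $\ts_K(\I_hv,\I_hv)\le c_0e_K(v)^2$, which is \eqref{B}.
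\end{proof}

\subsection{Main result}
\begin{theorem}[parameter-free GLB]\label{thm:GLB}
	For every mesh of convex cells, every $k\ge0$, every $j\ge1$, and every $\sigma>0$,
	\begin{align*}
		\GLB_\sigma(j)\le\GLB(j)=\min\{\lambda_h(j),1/\beta\}\le\lambda(j).
	\end{align*}
	If all cells are simplicial, then $1/\beta=4(k+2)(k+n+2)/h_{\max}^2$.
\end{theorem}

The first inequality requires a comparison of the two stabilizations on all of $V_h$, with a constant that does not exceed $c_0$. It rests on an identity of the kind that underlies the inverse trace inequalities of \cite{WH03}.

\begin{lemma}[trace identity]\label{lem:trace}
	Let $S$ be a facet of a simplex $K$. Every $r\in O_m(K)$ satisfies $H_S\|r\|_S^2=(2m+n)\|r\|_K^2$, and the restriction $O_m(K)\to P_m(S)$ is bijective.
\end{lemma}
\begin{proof}
	The divergence theorem and \eqref{eq:height} give, for every polynomial $q$,
	\begin{align}\label{eq:Gauss}
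		H_S\|q\|_S^2=n\|q\|_K^2+2((x-z_S)\cdot\nabla q,q)_K.
	\end{align}
	For $q=r$, the polynomial $(x-z_S)\cdot\nabla r-mr\in P_{m-1}(K)$ is orthogonal to $r$. This proves the identity and thus injectivity. Both spaces have dimension $\binom{m+n-1}{n-1}$.
\end{proof}

\begin{lemma}[comparison of stabilizations]\label{lem:comparison}
	All $v_h\in V_h$ and $K\in\Mcal$ satisfy $\ts_K(v_h,v_h)\le c_0\,\s_K(v_h,v_h)$.
\end{lemma}
\begin{proof}
	By \eqref{def:s}, we may assume that $K$ is simplicial. Write $h\coloneqq h_K$ and
	\begin{align*}
		g\coloneqq\Gcal_Kv_h-\nabla\Rcal_hv_h,\quad w\coloneqq v_K-\Rcal_hv_h|_K,\quad w_S\coloneqq\Pi_S^k(v_S-\Rcal_hv_h|_K).
	\end{align*}
	Since $|\mathrm{conv}\{x_K,S\}|=|K|/(n+1)$,
	\begin{align}\label{eq:ts}
		h^2\,\ts_K(v_h,v_h)=\|w\|_K^2+\frac1{n(n+1)}\sum_SH_S\|w_S\|_S^2.
	\end{align}
	The definition \eqref{def:gradient} and an integration by parts show
	\begin{align}\label{eq:g}
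		(g,\tau)_K+(w,\ddiv\tau)_K=\sum_S(w_S,\tau\cdot\nu_K)_S\quad\text{for all }\tau\in Y(K).
	\end{align}

	\emph{Step 1: the cell term.} For $q\in P_p(K)$, the field $\tau=A\nabla q$ lies in $Y(K)$ and has zero normal trace. Hence Lemma~\ref{lem:Legendre}(b) applies to $w$ and $g$ with $M=p$. Since $w\in P_p(K)$ has mean zero,
	\begin{align}\label{ineq:w}
		\|w\|_K\le\frac{h\|g\|_K}{2\sqrt{n+1}},\qquad p\|w^{(p)}\|_K\le\frac h2\sqrt{\frac p{p+n}}\,\|g\|_K.
	\end{align}

	\emph{Step 2: an identity for the side terms.} The difference of the two sides of \eqref{eq:g} is a linear functional on $P_{p+1}(K)^n$. It vanishes on $Y(K)$, the kernel of the map $\tau\mapsto((1-\Pi_S^k)(\tau\cdot\nu_K))_S$, and so factors through this map. Consequently, there are $y_S\in P_{p+1}(S)$ with $\Pi^k_Sy_S=w_S$ such that \eqref{eq:g} holds for all $\tau\in P_{p+1}(K)^n$ with $y_S$ in place of $w_S$.

	Set $\widehat w_S\coloneqq\Pi_S^py_S$ and $d_S\coloneqq\widehat w_S-w|_S\in P_p(S)$, and note $\|w_S\|_S\le\|\widehat w_S\|_S$. The choice $\tau=(x-z_S)q$, an integration by parts, and \eqref{eq:height} lead to
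	\begin{align}\label{eq:d}
		H_S(d_S,q)_S=((x-z_S)\cdot(g-\nabla w),q)_K\quad\text{for all }q\in P_p(K).
	\end{align}
	Expand $\|d_S+w\|_S^2$ and use \eqref{eq:d} and \eqref{eq:Gauss} with $q=w$ to obtain
	\begin{align}\label{eq:what}
		H_S\|\widehat w_S\|_S^2=H_S\|d_S\|_S^2+2((x-z_S)\cdot g,w)_K+n\|w\|_K^2.
	\end{align}

	\emph{Step 3: the estimate of $d_S$.} Lemma~\ref{lem:trace} provides $r\in O_p(K)$ with $r|_S=d_S$ and $(2p+n)\|r\|_K^2=H_S\|d_S\|_S^2$. Since $(x-z_S)\cdot\nabla w-pw^{(p)}\in P_{p-1}(K)$, the choice $q=r$ in \eqref{eq:d} gives $H_S\|d_S\|_S^2=((x-z_S)\cdot g-pw^{(p)},r)_K$. Therefore,
	\begin{align*}
		(2p+n)H_S\|d_S\|_S^2\le\|(x-z_S)\cdot g-pw^{(p)}\|_K^2.
	\end{align*}
	The convex function $\sum_S|x-z_S|^2$ is maximal at a vertex and hence at most $nh^2$. Summation over $S$, the triangle inequality, and \eqref{ineq:w} show
	\begin{align}\label{ineq:d}
		(2p+n)\sum_SH_S\|d_S\|_S^2\le\Big(\sqrt n+\frac12\sqrt{\frac{(n+1)p}{p+n}}\Big)^2h^2\|g\|_K^2.
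	\end{align}

	\emph{Step 4: the constant.} In $K$, we have $|\sum_S(x-z_S)|=(n+1)|x-x_K|\le nh$. The combination of \eqref{eq:ts}, \eqref{ineq:w}, \eqref{eq:what}, and \eqref{ineq:d} thus yields $\ts_K(v_h,v_h)\le c\|g\|_K^2$ with
	\begin{align*}
		c=\frac1{2(n+1)}+\frac1{(n+1)^{3/2}}+\frac{\big(\sqrt n+\frac12\sqrt{(n+1)p/(p+n)}\big)^2}{n(n+1)(2p+n)}.
	\end{align*}
	For $n=2$, the first two terms sum to less than $0.360$. The last term equals $(\sqrt2+1/2)^2/24<0.153$ if $p=1$ and is at most $(\sqrt2+\sqrt3/2)^2/36<0.145$ if $p\ge2$. Hence $c<0.513<0.520<c_0$. For $n=3$, we have $c\le1/4+(\sqrt3+1)^2/60<0.375<0.414<c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GLB}]
	\textbf{(a)} \emph{The bound $\GLB(j)\le\lambda(j)$.} Let $t\coloneqq\GLB(j)$, so that $1-t\beta_K\ge0$ for all $K$. Properties \eqref{A}--\eqref{C} and $\|\Pi^p_\Mcal v\|^2=\|v\|^2-\|v-\Pi_\Mcal^pv\|^2$ give, for $v\in V$,
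	\begin{align*}
		Q_t(\I_hv)\le\|v\|_a^2-t\|v\|^2+\sum_{K\in\Mcal}\big(-1+(1-t\beta_K)+t\beta_K\big)e_K(v)^2=\|v\|_a^2-t\|v\|^2.
	\end{align*}
	Suppose that $\lambda(j)<t$. Then $Q_t(\I_hv)<0$ for all nonzero $v\in\mathrm{span}\{u(1),\dots,u(j)\}$. In particular, $\I_h$ is injective on this space, and \eqref{crit:upper} gives $\lambda_h(j)<t$. This contradicts the definition of $t$.

	\smallskip\noindent\textbf{(b)} \emph{The bound $\GLB_\sigma(j)\le\GLB(j)$.} We may assume $\widetilde\lambda_h(j)<\infty$. Let $\vartheta\le1$ denote the minimum in \eqref{ineq:Tran} and let $t\coloneqq\GLB_\sigma(j)=\vartheta\widetilde\lambda_h(j)$. Then $\vartheta c_0\sigma+th_{\max}^2/\pi^2\le1$. Since $\beta_K\le h_{\max}^2/\pi^2$, this implies $1-t\beta_K\ge\vartheta c_0\sigma>0$ and, in particular, $t<1/\beta$. Lemma~\ref{lem:comparison} shows
	\begin{align*}
		Q_t(v_h)\ge\vartheta\Big(a_h(v_h,v_h)+\sigma\sum_{K\in\Mcal}\ts_K(v_h,v_h)-\widetilde\lambda_h(j)\,b_h(v_h,v_h)\Big).
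	\end{align*}
	By the definition of $\widetilde\lambda_h(j)$, the right-hand side is nonnegative on a subspace of codimension $j-1$. Hence $t\le\lambda_h(j)$ by \eqref{crit:lower}.
\end{proof}

\begin{remark}[other eigenvalue problems]
	Suppose that an eigensolver satisfies the three global conditions of \cite[Section 3.1]{Tran} with constants $\alpha$ and $\beta$. Divide its stabilization by $\alpha$ and set $\beta_K\coloneqq\beta$ in \eqref{def:discrete-problem}. Both parts of the preceding proof then apply. This gives parameter-free GLB for the Steklov and linear elasticity eigenvalue problems that are at least as large as those of \cite[Sections 4--5]{Tran} for every $\sigma$.
\end{remark}

\section{Accuracy of the lower bounds}\label{sec:accuracy}
In this section, $\Mcal$ is a regular triangulation. The constants $C_*$ and $C_0,\dots,C_3$ depend only on $n$ and the shape regularity.

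\subsection{Quasi-optimality}
Let $\lC(i)$ be the Rayleigh--Ritz eigenvalues in $\VC\coloneqq P_p(\Mcal)\cap V$. Let $E(j)$ be the eigenspace of $\lambda(j)$ and
\begin{align*}
	\varepsilon(j)\coloneqq\max\{e(u):u\in E(j),\ \|u\|=1\}.
\end{align*}

\begin{theorem}[quasi-optimality]\label{thm:accuracy}
	There is a constant $C_*$ such that (a)--(c) hold for all $k\ge0$ and $j\ge1$.
	\begin{enumerate}
		\item[(a)] With $W\coloneqq\mathrm{span}\{u(i):\lambda(i)\le C_*\lambda(j)\}$,
		\begin{align*}
			\frac{\lambda(j)-\GLB(j)}{\lambda(j)}\le C_*\max_{v\in W\setminus\{0\}}\frac{e(v)^2}{\|v\|_a^2}.
		\end{align*}
		\item[(b)] There are $C(j)$ and $\eta(j)>0$, which depend only on $\Omega$, $j$, and the shape regularity, such that
		\begin{align*}
			\lambda(j)-\GLB(j)\le C(j)\,\varepsilon(j)^2,
		\end{align*}
		and $C(j)$ can be replaced by $C_*$ if $h_{\max}/(k+1)\le\eta(j)$.
		\item[(c)] If $J$ is the largest index with $\lambda(J)=\lambda(j)$ and $\gamma\coloneqq1-\lambda(J)/\lambda(J+1)$, then
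		\begin{align*}
			\lambda(j)-\GLB(j)\le2\gamma^{-1}C(j)\,(\lC(J)-\lambda(J)).
		\end{align*}
	\end{enumerate}
\end{theorem}

The proof needs two lemmas. Let $T\colon L^2(\Omega)\to V$ be the solution operator, defined by $a(Tf,v)=(f,v)_\Omega$ for all $v\in V$, and let $RT_m(\Mcal)\coloneqq P_m(\Mcal)^n+xP_m(\Mcal)$. We use the degree-robust approximation result of \cite[Section 5]{EGSV22} in the case without data oscillation: if $m\ge1$ and $\xi\in H(\ddiv,\Omega)$ has its divergence in $P_{m-1}(\Mcal)$, then some $\tau_0\in RT_m(\Mcal)\cap H(\ddiv,\Omega)$ satisfies
\begin{align}\label{ineq:EGSV}
	\ddiv\tau_0=\ddiv\xi,\qquad\|\xi-\tau_0\|\le C_0\min_{\chi\in RT_{m-1}(\Mcal)}\|\xi-\chi\|.
\end{align}
For $m=p+1$, the normal traces of $\tau_0$ are two degrees too high for $Y(K)$. The first lemma removes these two degrees at a cost independent of $p$.

\begin{lemma}[equilibrated flux]\label{lem:flux}
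	For $f\in P_p(\Mcal)$ and $u\coloneqq Tf$, there is $\tau\in H(\ddiv,\Omega)$ with $\tau|_K\in Y(K)$ for all $K\in\Mcal$, $-\ddiv\tau=f$, and $\|\nabla u-\tau\|\le C_1e(u)$.
\end{lemma}
\begin{proof}
	Apply \eqref{ineq:EGSV} to $\xi=\nabla u$ with $m=p+1$. Then $-\ddiv\tau_0=f$ and $\|\nabla u-\tau_0\|\le C_0e(u)$. Since $\ddiv(xq)=(n+p+1)q$ for homogeneous $q$ of degree $p+1$, the condition $\ddiv\tau_0\in P_p(\Mcal)$ implies $\tau_0\in P_{p+1}(\Mcal)^n$.

	Fix $K\in\Mcal$, $S\in\Sigma(K)$, and $m\in\{p,p+1\}$. Let $d$ be the component of $\tau_0\cdot\nu_K|_S$ in $O_m(S)$. Extend it to a polynomial $r$ that is homogeneous of degree $m$ in $x-z_S$, that is,
	\begin{align*}
		r(z_S+\mu(y-z_S))=\mu^md(y)\quad\text{for }y\in S,\ 0\le\mu\le1.
	\end{align*}
	On each slice of $K$ parallel to $S$, the function $r$ is orthogonal to the polynomials of degree $m-1$. Hence $r\in O_m(K)$. Define
	\begin{align*}
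		\rho_{K,S,m}\coloneqq H_S^{-1}\big((x-z_S)r+m^{-1}A\nabla r\big).
	\end{align*}
	This field belongs to $P_m(K)^n$ by \eqref{eq:leading}. Its normal trace is $d$ on $S$ and zero on the other facets. It is divergence-free because $\ddiv((x-z_S)r)=(m+n)r=m^{-1}Lr$. Moreover, \eqref{eq:L} and $m+n\le4m$ give
	\begin{align*}
		\|\rho_{K,S,m}\|_K\le2h_KH_S^{-1}\|r\|_K.
	\end{align*}

	To bound $r$, let $\nu$ be the constant vector $\nu_K|_S$ and set $w\coloneqq(\tau_0-\nabla\G_hu)\cdot\nu\in P_{p+1}(K)$. Polynomials of degree $p-1$ do not contribute to $d$. Thus $d$ is also the component of $(w^{(p)}+w^{(p+1)})|_S$ in $O_m(S)$, and Lemma~\ref{lem:trace} shows
	\begin{align*}
		(2m+n)\|r\|_K^2=H_S\|d\|_S^2\le2(2p+2+n)\|w\|_K^2.
	\end{align*}
	Since $2p+n\ge4$, we obtain $\|r\|_K^2\le3\|w\|_K^2$ and
	\begin{align}\label{ineq:rho}
		\|\rho_{K,S,m}\|_K\le2\sqrt3\,h_KH_S^{-1}\|\tau_0-\nabla\G_hu\|_K.
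	\end{align}

	Set $\tau|_K\coloneqq\tau_0|_K-\sum_{S,m}\rho_{K,S,m}$. Its normal trace on $S$ is $\Pi_S^k(\tau_0\cdot\nu_K)$. Therefore $\tau|_K\in Y(K)$, $\tau\in H(\ddiv,\Omega)$, and $\ddiv\tau=\ddiv\tau_0$. The estimate follows from \eqref{ineq:rho} and $\|\tau_0-\nabla_\pw\G_hu\|\le(1+C_0)e(u)$.
\end{proof}

For a subspace $F\subset L^2(\Omega)$, let $\delta(F)\coloneqq\sup\{e(Tf):f\in F,\ \|f\|=1\}$. Set $C_2\coloneqq2C_1^2+2(1+C_1)^2$.

\begin{lemma}[spectral splitting]\label{lem:splitting}
	For $1\le j\le J$, let $F_1\coloneqq\mathrm{span}\{u(j),\dots,u(J)\}$ and let $F_2$ be the orthogonal complement of $u(1),\dots,u(J)$ in $L^2(\Omega)$. If
	\begin{align}\label{ineq:smallness}
		2\beta\lambda(j)\le1\quad\text{and}\quad C_2\delta(F_2)^2\le1/\lambda(j)-1/\lambda(J+1),
	\end{align}
	then $\lambda(j)-\GLB(j)\le C_2\lambda(j)^2\delta(F_1)^2$.
\end{lemma}
\begin{proof}
	Define $t\le\lambda(j)$ by $1/t\coloneqq1/\lambda(j)+C_2\delta(F_1)^2$. Then $t\beta\le1/2$ and $\lambda(j)-t\le C_2\lambda(j)^2\delta(F_1)^2$. By \eqref{crit:lower}, it suffices to prove $Q_t(v_h)\ge0$ whenever $f\coloneqq v_\Mcal$ is orthogonal to $u(1),\dots,u(j-1)$. This is clear for $f=0$, so let $f\ne0$.

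	Take $u=Tf$ and $\tau$ from Lemma~\ref{lem:flux}. Split $\tau=\tau'+\tau''$, where $\tau'$ is the $L^2$ projection of $\tau$ onto $\nabla_\pw P_p(\Mcal)$. The side terms cancel in the sum of \eqref{def:gradient} over all cells, so
	\begin{align*}
		\|f\|^2=\sum_K(\Gcal_Kv_h,\tau)_K=(\nabla_\pw\Rcal_hv_h,\tau')_\Omega+\sum_K(\Gcal_Kv_h-\nabla\Rcal_hv_h,\tau'')_K.
	\end{align*}
	The Cauchy--Schwarz inequality with the weights $1-t\beta_K\ge1/2$ gives
	\begin{align}\label{ineq:CS}
		\|f\|^4\le\big(Q_t(v_h)+t\|f\|^2\big)\big(\|\tau\|^2+\|\tau''\|^2\big).
	\end{align}
	Since $\tau-\nabla u$ is divergence-free, $\|\tau\|^2=(f,Tf)_\Omega+\|\tau-\nabla u\|^2$. Furthermore, $\|\tau''\|\le\|\tau-\nabla_\pw\G_hu\|\le(1+C_1)e(u)$. Write $f=f_1+f_2$ with $f_i\in F_i$. Because $e$ is a seminorm, \eqref{ineq:smallness} implies
	\begin{align*}
		\|\tau\|^2+\|\tau''\|^2&\le(f,Tf)_\Omega+\tfrac12C_2\,e(Tf)^2\\
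		&\le\Big(\frac1{\lambda(j)}+C_2\delta(F_1)^2\Big)\|f_1\|^2+\Big(\frac1{\lambda(J+1)}+C_2\delta(F_2)^2\Big)\|f_2\|^2\le\frac{\|f\|^2}t.
	\end{align*}
	Together with \eqref{ineq:CS}, this shows $Q_t(v_h)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
	\textbf{(a)} A largest cell $K$ contains a cube with side length comparable to $h_{\max}$. The Dirichlet sine modes of this cube with indices in $\{1,\dots,p+1\}^n$, extended by zero, span a subspace of $V$ of dimension $(p+1)^n>\dim P_p(K)$. Hence there is $w\in V$ with
	\begin{align}\label{eq:bubble}
		\|w\|=1,\qquad\Pi^p_\Mcal w=0,\qquad\|w\|_a^2\le C_3/\beta.
	\end{align}
	Set $C_*\coloneqq\max\{1+C_2,8C_3\}$ and let $R$ denote the maximum in (a).

	Suppose that $2\beta\lambda(j)\le1$, and let $J$ be the largest index with $\lambda(J)\le C_*\lambda(j)$. The bound $e(Tf)\le\|Tf\|_a$ gives $\delta(F_2)^2\le1/\lambda(J+1)$, so \eqref{ineq:smallness} holds. Since $TF_1\subset W$, we have $\delta(F_1)^2\le R/\lambda(j)$, and Lemma~\ref{lem:splitting} proves the claim.

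	Suppose that $2\beta\lambda(j)>1$, and let $v$ be the $L^2$ projection of $w$ onto $W$. Then $\|v\|_a\le\|w\|_a$ and $\|w-v\|^2\le\|w\|_a^2/(C_*\lambda(j))\le1/4$. By \eqref{C} and \eqref{eq:bubble}, $\beta e(v)^2\ge\|v-\Pi^p_\Mcal v\|^2\ge1/4$. Hence $R\ge1/(4C_3)$, and the right-hand side in (a) exceeds one. The left-hand side does not.

	\smallskip\noindent\textbf{(b)} We first show that $\delta(L^2(\Omega))\to0$ as $h_{\max}/p\to0$, uniformly over all meshes and degrees. The operator $T\colon L^2(\Omega)\to H^1(\Omega)$ is compact, and polynomials are dense in $H^1(\Omega)$. Given $\epsilon>0$, the image of the unit ball therefore lies within distance $\epsilon$ of finitely many polynomials $q_i$, say of degree at most $M$. If $p\ge M$, then $e(q_i)=0$. Otherwise, cellwise affine approximation gives
	\begin{align*}
		e(q_i)\le h_{\max}\|\mathrm{D}^2q_i\|\le M\|\mathrm{D}^2q_i\|\,h_{\max}/p.
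	\end{align*}
	Thus $\delta(L^2(\Omega))\le2\epsilon$ once $h_{\max}/p$ is small.

	Let $J$ be the largest index with $\lambda(J)=\lambda(j)$. By the above and $\beta\le h_{\max}^2/(4p^2)$, there is $\eta(j)>0$ such that $h_{\max}/p\le\eta(j)$ implies \eqref{ineq:smallness}. Since $F_1\subset E(j)$, we have $\lambda(j)\delta(F_1)\le\varepsilon(j)$. Lemma~\ref{lem:splitting} then gives (b) with the constant $C_2\le C_*$.

	In the remaining case, $h_{\max}>\eta(j)$ and $p\le p_0\coloneqq\lceil\mathrm{diam}(\Omega)/\eta(j)\rceil$. A largest cell contains an open ball $B(y,r_0)$ whose radius depends only on $\eta(j)$ and the shape regularity. Hence
	\begin{align*}
		\varepsilon(j)\ge\Phi(y)\coloneqq\min_{\deg q\le p_0}\|\nabla(u(j)-q)\|_{B(y,r_0)}.
	\end{align*}
	The function $\Phi$ is continuous on the compact set $\{y:B(y,r_0)\subset\Omega\}$. It has no zero, because no nonzero polynomial solves $-\Delta q=\lambda(j)q$ and the analytic function $u(j)$ cannot vanish on a ball. Therefore, (b) holds with $C(j)\coloneqq\max\{C_*,\lambda(j)/\min\Phi^2\}$.

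	\smallskip\noindent\textbf{(c)} Let $D\coloneqq\lC(J)-\lambda(J)$. By (b), it suffices to prove $\varepsilon(j)^2\le2D/\gamma$. If $2D>\lambda(J+1)-\lambda(J)$, then $\varepsilon(j)^2\le\lambda(J+1)<2D/\gamma$.

	Otherwise, consider those $w$ in the span of the first $J$ Ritz vectors that are orthogonal to all $u(i)$ with $\lambda(i)<\lambda(j)$. They form a space of dimension at least $\dim E(j)$. Write $w=u+y$ with $u\in E(j)$ and $y$ orthogonal to $u(1),\dots,u(J)$. The inequality $\|w\|_a^2\le\lC(J)\|w\|^2$ implies
	\begin{align*}
		\tfrac12\gamma\|y\|_a^2\le\big(1-\lC(J)/\lambda(J+1)\big)\|y\|_a^2\le D\|u\|^2.
	\end{align*}
	The map $w\mapsto u$ is thus injective, and hence onto $E(j)$. Since $e(u)\le\|u-w\|_a=\|y\|_a$, the claim follows.
\end{proof}

\subsection{Convergence rates}
On a fixed triangulation, $\varepsilon(j)\to0$ as $k\to\infty$. Theorem~\ref{thm:accuracy}(b) therefore gives $\GLB(j)\to\lambda(j)$ for \emph{every} $j$, at no less than the rate of the squared best-approximation error.

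For adaptive refinement, fix $k$ and let $\mathbb{T}$ be the set of regular refinements of an initial triangulation $\Mcal_0$ by newest-vertex bisection, as in \cite{BD16}. A function $v\in V$ belongs to the approximation class $\mathcal{A}_s$ if
\begin{align*}
	\sup_{m\in\mathbb{N}}m^s\min_{\Mcal\in\mathbb{T},\ \#\Mcal-\#\Mcal_0\le m}\ \min_{w\in P_p(\Mcal)\cap V}\|v-w\|_a<\infty.
\end{align*}
Let $(\Mcal_\ell)$ be generated by the conforming adaptive method of \cite{BD16} of degree $p$, with the residual estimator and D\"orfler marking, for the cluster $\{i:\lambda(i)=\lambda(j)\}$. Let $\lambda_{\mathrm{C},\ell}(j)$ and $\GLB_\ell(j)$ be the upper and lower bounds on $\Mcal_\ell$.

\begin{corollary}[optimal adaptive rates]\label{cor:adaptive}
	Suppose that the bulk parameter and the mesh-size of $\Mcal_0$ are sufficiently small, and that $E(j)\subset\mathcal{A}_s$ for some $0<s\le(k+1)/n$. Then
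	\begin{align*}
		\sup_\ell\,(\#\Mcal_\ell-\#\Mcal_0)^{2s}\big(\lambda_{\mathrm{C},\ell}(j)-\GLB_\ell(j)\big)<\infty.
	\end{align*}
\end{corollary}
\begin{proof}
	Under these assumptions, \cite[Section 3.2]{BD16} shows that $(\#\Mcal_\ell-\#\Mcal_0)^{2s}(\lambda_{\mathrm{C},\ell}(i)-\lambda(i))$ is bounded for each $i$ in the cluster. The meshes in $\mathbb{T}$ are uniformly shape regular, so Theorem~\ref{thm:accuracy}(c) applies with a constant independent of $\ell$.
\end{proof}

\section{Optimality of the range}\label{sec:range}
This section shows that the cut-off $1/\beta$ is not a defect of the particular scheme \eqref{def:discrete-problem}.

\subsection{Consistent eigensolvers}
Fix a regular triangulation $\Mcal$. A scalar product $\widehat a$ and a symmetric positive semidefinite form $\widehat b$ on $V_h$ define a \emph{consistent eigensolver} if
\begin{align*}
	\widehat a(\I_hv,\I_hv)=\|v\|_a^2\quad\text{and}\quad\widehat b(\I_hv,\I_hv)=\|v\|^2\quad\text{for all }v\in\VC.
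\end{align*}
Examples are the method of \cite{Tran} with any $\sigma$ and the method \eqref{def:discrete-problem} with any nonnegative weights in place of $\beta_K$. Let $\widehat\lambda_h(j)\in(0,\infty]$ be the ordered eigenvalues of $\widehat a$ with respect to $\widehat b$.

\begin{theorem}[optimal range]\label{thm:range}
	For every regular triangulation and every $\theta>1$, there is $k_0$ with the following property. For each $k\ge k_0$ and each consistent eigensolver, some index $j$ satisfies
	\begin{align*}
		\lambda(j)<\min\{\widehat\lambda_h(j),\theta/\beta\}.
	\end{align*}
\end{theorem}

The proof compares Riesz means by means of coherent states, a classical tool for eigenvalue sums \cite[Chapter 12]{LL01}. Set $\kappa\coloneqq4\theta/h_{\max}^2$ and $t\coloneqq\kappa p^2\le\theta/\beta$. The integrated form of Weyl's law reads
\begin{align}\label{eq:Weyl}
	\lim_{p\to\infty}p^{-n-2}\sum_j(t-\lambda(j))_+=\Lambda\coloneqq(2\pi)^{-n}|\Omega|\int_{\R^n}(\kappa-|\zeta|^2)_+\d{\zeta}.
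\end{align}

\begin{lemma}[missing Ritz values]\label{lem:Riesz}
	It holds that $\limsup_{p\to\infty}p^{-n-2}\sum_j(t-\lC(j))_+<\Lambda$.
\end{lemma}
\begin{proof}
	Fix a real function $\phi\in C_c^\infty(B(0,1))$ with $L^2$ norm one. For $y,\zeta\in\R^n$, define the normalized wave packet
	\begin{align*}
		\psi_{y,\zeta}(x)\coloneqq p^{n/4}\phi(\sqrt p\,(x-y))\exp(\mathrm{i}p\,\zeta\cdot x).
	\end{align*}
	Let $v_j$ be the $L^2$ orthonormal Ritz vectors with $\lC(j)<t$, extended by zero, and let $\varrho(y,\zeta)\coloneqq\sum_j|(v_j,\psi_{y,\zeta})_{\R^n}|^2$. Bessel's inequality gives $0\le\varrho\le1$, and $\varrho=0$ if $\mathrm{dist}(y,\Omega)>p^{-1/2}$. Plancherel's theorem in $\zeta$ and an integration over $y$ show, for $v\in H^1(\R^n)$,
	\begin{align*}
		\Big(\frac p{2\pi}\Big)^n\iint|(v,\psi_{y,\zeta})_{\R^n}|^2\d{y}\d{\zeta}&=\|v\|_{\R^n}^2,\\
		\Big(\frac p{2\pi}\Big)^n\iint p^2|\zeta|^2|(v,\psi_{y,\zeta})_{\R^n}|^2\d{y}\d{\zeta}&=\|\nabla v\|_{\R^n}^2+p\|\nabla\phi\|_{\R^n}^2\|v\|_{\R^n}^2.
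	\end{align*}
	The sum over the $v_j$ results in
	\begin{align}\label{eq:Riesz}
		p^{-n-2}\sum_j(t-\lC(j))_+=(2\pi)^{-n}\iint\big(\kappa+p^{-1}\|\nabla\phi\|_{\R^n}^2-|\zeta|^2\big)\varrho(y,\zeta)\d{y}\d{\zeta}.
	\end{align}

	Let $K$ be a cell with an edge of length $h_{\max}$, and let $A$ and $L$ belong to $K$. Let $y_0$ be the midpoint of this edge, and let $\zeta_0$ be parallel to it with length $2\theta^{1/4}/h_{\max}$. By \eqref{def:A}, $\zeta_0\cdot A(y_0)\zeta_0=\sqrt\theta>1$, while $|\zeta_0|^2<\kappa$. By continuity, there are $\mu>1$ and a compact set $U\subset\mathrm{int}(K)\times\R^n$ of positive measure with
	\begin{align*}
		\zeta\cdot A(y)\zeta\ge\mu\quad\text{and}\quad|\zeta|^2<\kappa\quad\text{for all }(y,\zeta)\in U.
	\end{align*}
	For $(y,\zeta)\in U$ and large $p$, the function $\psi\coloneqq\psi_{y,\zeta}$ is supported in $\mathrm{int}(K)$. On its support, $A(x)-A(y)=O(p^{-1/2})$, and each derivative of the envelope costs a factor $\sqrt p$. The product rule therefore gives
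	\begin{align*}
		\|L\psi-p^2(\zeta\cdot A(y)\zeta)\psi\|_K=O(p^{3/2})\quad\text{uniformly in }U.
	\end{align*}
	By symmetry, $\Pi^p_KL\psi=L\Pi_K^p\psi$. The eigenvalues of $L$ in $P_p(K)$ are at most $p(p+n)$ by Lemma~\ref{lem:Legendre}(a). Hence
	\begin{align*}
		(\mu p^2-p(p+n))\|\Pi_K^p\psi\|_K=O(p^{3/2}).
	\end{align*}
	Since $v_j\in P_p(\Mcal)$, Bessel's inequality shows $\varrho(y,\zeta)\le\|\Pi_K^p\psi\|_K^2\to0$ uniformly in $U$. The upper limit of \eqref{eq:Riesz} is thus at most
	\begin{equation*}
		\Lambda-(2\pi)^{-n}\iint_U(\kappa-|\zeta|^2)\d{y}\d{\zeta}<\Lambda.\qedhere
	\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
	The interpolation $\I_h$ is injective on $\VC$. For large $p$, the space $\VC$ contains the bubbles $\varphi_0\cdots\varphi_nP_{p-n-1}(K)$ of all cells. Hence $M\coloneqq\dim V_h-\dim\VC=O(p^{n-1})$. A subspace of $V_h$ of dimension $j+M$ meets $\I_h\VC$ in dimension at least $j$. Consistency and the min-max principle thus give $\widehat\lambda_h(j+M)\ge\lC(j)$, and so
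	\begin{align*}
		\sum_j(t-\widehat\lambda_h(j))_+\le Mt+\sum_j(t-\lC(j))_+.
	\end{align*}
	The right-hand side does not depend on the eigensolver. Since $Mt=O(p^{n+1})$, Lemma~\ref{lem:Riesz} and \eqref{eq:Weyl} show that it is smaller than $\sum_j(t-\lambda(j))_+$ for all large $p$. Consequently, some $j$ satisfies $(t-\widehat\lambda_h(j))_+<(t-\lambda(j))_+$. This means $\lambda(j)<\widehat\lambda_h(j)$ and $\lambda(j)<t\le\theta/\beta$.
\end{proof}

\begin{remark}[resolution threshold]
	To leading order in $k$, the range $\lambda<1/\beta$ reads $h_{\max}\sqrt\lambda<2k$. The same threshold is known from the dispersion analysis of high-order elements on tensor-product meshes \cite{Ain04}. On a fixed triangulation, Weyl's law shows that the number of eigenvalues in this range grows like $k^n$, and hence in proportion to $\dim V_h$.
\end{remark}

\subsection{Conclusions}
The eigensolver \eqref{def:discrete-problem} needs no parameter and dominates \eqref{ineq:Tran} on all meshes with convex cells. On triangulations, its range is asymptotically the largest possible for a consistent method, and its accuracy matches that of the Rayleigh--Ritz method up to a factor independent of mesh-size and degree.

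These last two statements are proved for triangulations only. A polytopal mesh can be subdivided into simplices, but we leave open whether a bound of the form $\|v-\Pi^p_Kv\|_K\le h_K\|\nabla v\|_K/(2p+2)$ holds on every convex cell. The smallness assumptions in Corollary~\ref{cor:adaptive} are inherited from the conforming theory. The constants in Theorem~\ref{thm:accuracy} are not explicit, but they do not enter the computation of the GLB. No numerical experiments are reported here.

\end{document}
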